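\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\newcommand{\demo}{\noindent{\sc Proof.}\;}

\begin{document}
\title[Covariant involutions]{Covariant involutions \\ for \\ reductive groups}
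\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12cm}{\small
{\sc Abstract:}
Abdesselam and Chipalkatti have shown that the involutions which a binary
quadratic defines on binary $d$-ics are parametrised by sign sequences. We
extend this classification to every complex reductive group and every pair of
representations. When the quadratic is replaced by an element of a semisimple
Lie algebra, we determine which powers of the discriminant arise as the square
of such a map, and give a sharp bound for the power needed to realise every
class by a polynomial. For $\mathfrak{sl}_r$ acting on $r$-ary forms, $r\ge3$,
we find the least power which admits a nonscalar polynomial solution.}

\bigskip
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The two roots of a nonsingular binary quadratic $Q$ are the fixed points of an
involution of the projective line. Hence $Q$ acts on binary forms of any order
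by an operator which is covariant in $Q$, and whose square is a scalar. In this
paper we classify all operators with these two properties, for any reductive
group.

We first recall the binary case and set up the general problem. The results are
summarised in \S\ref{summary}, and stated with examples in
\S\ref{sec.sign}--\ref{sec.lie}. The proofs occupy the remaining sections.

\subsection{Binary forms}\label{binary}
The base field is $\CC$. Let $S_d$ be the $SL_2$-module of forms of order $d$
in $x_1,x_2$. The $j$-th transvectant of $A\in S_a$ and $B\in S_b$ is
\begin{equation}\label{transv}
(A,B)_j=\frac{(a-j)!\,(b-j)!}{a!\,b!}\sum_{p=0}^j(-1)^p\binom jp
\frac{\partial^jA}{\partial x_1^{j-p}\partial x_2^p}\,
\frac{\partial^jB}{\partial x_2^{j-p}\partial x_1^p}.
\end{equation}
For $Q\in S_2$, let $\Delta=\Delta_Q=-2\,(Q,Q)_2$. The operator mentioned above
sends a product of linear forms $l_1\cdots l_d$ to $2^d\prod(Q,l_i)_1$. We
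denote it by $\sigma_Q$; it satisfies $\sigma_Q^2=\Delta^d$.

Abdesselam and Chipalkatti \cite{AC} consider all the operators
\begin{equation}\label{ACop}
F\longmapsto\sum_{i=0}^{\lfloor d/2\rfloor}z_i\,\Delta^i\,(Q^{d-2i},F)_{d-2i}
\end{equation}
on $S_d$ whose square is $\Delta^d$. Their main theorem
\cite[Theorem 3.2]{AC} puts these in bijection with the \emph{sign sequences}
$(s_0,\dots,s_d)$, where $s_i=\pm1$ and $s_{d-i}=(-1)^ds_i$. It also expresses
each $z_i$ as a sum over quadruples of integers.

\subsection{Involutors}
Let $G$ be a reductive group, and let $U$ and $V\ne0$ be finite-dimensional
$G$-modules. They take the place of $S_2$ and $S_d$ respectively. Write
$R=\CC[U]^G$, let $K$ be its field of fractions, and put
\[ \cM=(\CC[U]\otimes\End V)^G,\qquad \cM_K=K\otimes_R\cM . \]
Thus $\cM$ is the algebra of equivariant polynomial maps $U\to\End V$, and
$\cM_K$ is a finite-dimensional $K$-algebra.

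Given a nonzero $f\in R$, an \emph{involutor with multiplier $f$} is an element
$\psi\in\cM_K$ such that $\psi^2=f$. We do not require it to be homogeneous. It
is \emph{polynomial} if it lies in $\cM$, and \emph{proper} if it does not lie
in $K$. Involutors $\psi,\psi'$ are \emph{conjugate} if
$\psi'=\phi\,\psi\,\phi^{-1}$ for a unit $\phi$ of $\cM_K$.

\subsection{A summary of results}\label{summary}
Theorem~\ref{main} classifies the involutors up to conjugacy, with no
restriction on $G,U,V$ or $f$. Sign sequences are replaced by integer-valued
functions, called signatures, on the constituents of $V$ under the principal
isotropy group of $U$. The theorem covers, for example, the involutions defined
by a binary form of any order, or by a quadric in any number of variables.

The theorem of \cite{AC} also says that the exponent $d$ suffices to realise
every sign sequence by a polynomial. Theorem~\ref{degree} extends this to every
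irreducible module of a semisimple Lie algebra $U=\fg$, with a sharp exponent.
It includes a parity condition on the highest weight which decides whether odd
exponents can occur. If the weights have multiplicity one, then
Theorem~\ref{exact} lists the polynomial involutors for every multiplier. For
binary forms this solves $\psi^2=\Delta^k$ for all $k$, and the case $k=d$ is
the theorem of \cite{AC} with a shorter formula for the coefficients.

Finally, Theorem~\ref{threshold} shows that for $\mathfrak{sl}_r$ acting on
$r$-ary $d$-ics, with $r\ge3$ and $d\ge2$, the least exponent of a proper
polynomial involutor is exactly $2\lceil(d-1)/r\rceil$. We do not settle the
corresponding question for $r=2$. It is a special case of an open problem of
von zur Gathen and Roche \cite{GR}; see \S\ref{least}.

\subsection{}
For $U=\fg$, the algebra $\cM$ is Kirillov's classical family algebra
\cite{Ki}. He proved that, for irreducible $V$, it is commutative exactly when
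the weights have multiplicity one. Panyushev \cite[\S2]{Pa} describes it after
inverting the discriminant, and the case $U=\fg$ of Theorem~\ref{main} can be
deduced from that description. Our test for polynomiality
(Lemma~\ref{poles}) is a form of the restriction theorem of Khoroshkin, Nazarov
and Vinberg \cite{KNV}, proved by their method, and Theorem~\ref{exact} is a
direct application of it. The general classification rests on Luna's slice
theorem \cite{Lu,LR}. The computation of an index as a greatest common divisor
in Lemma~\ref{gcd} is modelled on Merkurjev's formula for Tits algebras
\cite{Me}. The use of primes in \S\ref{sec.triangle} comes from \cite{GR}.

\section{Signatures and involutors}\label{sec.sign}
\subsection{}\label{luna}
Let $H\subseteq G$ be a principal isotropy group of $U$, i.e., the stabiliser
of a point on the closed orbit in a general fibre of $U\to\Spec R$. Both $H$
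and its normaliser $N$ are reductive. We will use the following consequence of
the slice theorem (see \cite{Lu,LR}). There is a nonzero $c\in R$ such that,
writing $U_c=\{c\ne0\}$ and $X=U^H\cap U_c$,
\begin{itemize}
\item $X\to\Spec R[1/c]$ is a principal $N/H$-bundle;
\item $G\times^NX\to U_c$ is a closed embedding, whose image is the union of
the closed orbits in $U_c$.
\end{itemize}
In particular, an invariant is determined by its restriction to $U^H$.

\subsection{}
A \emph{constituent} is an irreducible $H$-module $\tau$ which occurs in $V$.
Let $m(\tau)$ be its multiplicity. The group $N$ permutes the constituents.
Given a character $\chi:N/H\to\{\pm1\}$, let $N_\chi\subseteq N$ be its kernel,
and let $i_\chi(\tau)$ be the greatest common divisor of the multiplicities of
$\tau$ in all finite-dimensional $N_\chi$-modules. It divides $m(\tau)$. We
write $i(\tau)$ when $\chi$ is trivial.

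\begin{Definition}
A \emph{$\chi$-signature} is an integer-valued function $s$ on the
constituents such that, for all $\tau$ and all $n\in N$,
\[ |s(\tau)|\le m(\tau),\qquad s(\tau)\equiv m(\tau)\bmod 2\,i_\chi(\tau),
\qquad s(n\tau)=\chi(n)\,s(\tau). \]
\end{Definition}

Suppose that $f$ restricts to a square on $U^H$, and fix a polynomial square
root $g$. Then $g(nu)=\chi(n)\,g(u)$ for a character $\chi$ as above. If $\psi$
has multiplier $f$ and $u\in U^H$ is general, then $\psi(u)/g(u)$ is an
involution of $V$ commuting with $H$. Its trace on $\Hom_H(\tau,V)$ is an
integer depending rationally on $u$, hence a constant $s_\psi(\tau)$.

We will attach to each $\tau$ a division algebra $D_\tau$ over $K$, independent
of $V$, such that the quotient of $\cM_K$ by its radical is
\begin{equation}\label{wedd}
\prod_\tau \mathrm{Mat}_{m(\tau)/i(\tau)}(D_\tau),
\end{equation}
with one factor for each $N$-orbit of constituents.

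\begin{Theorem}\label{main}
Let $G,U,V$ be arbitrary, and let $f\in R$ be nonzero.
\begin{enumerate}
\item Suppose that $f=g^2$ on $U^H$, and let $\chi$ be the character of $g$.
Then $\psi\mapsto s_\psi$ is a bijection from the conjugacy classes of
involutors with multiplier $f$ onto the $\chi$-signatures. Each $\chi$ arises
from exactly one class of such $f$ modulo squares in $K$.
\item Suppose that $f$ is not a square on $U^H$. Then all involutors with
multiplier $f$ are conjugate. They exist if and only if $f$ is a square in
$D_\tau$ whenever $m(\tau)/i(\tau)$ is odd, and in that case every $m(\tau)$ is
even.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{multfree}
Assume that the general orbit in $U$ is closed, and that all $m(\tau)=1$. Then
there are no involutors in case {\rm(2)}. In case {\rm(1)}, the involutors
themselves are in bijection with the functions $s(\tau)=\pm1$ satisfying
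$s(n\tau)=\chi(n)\,s(\tau)$.
\end{Corollary}

Both statements are proved in \S\ref{sec.main}.

\subsection{}
For instance, let $G=SL_2$, $U=S_2$, $V=S_d$ and $f=\Delta^d$. Then $H$ is a
maximal torus, the constituents are spanned by the monomials, and the
nontrivial element of $N/H$ reverses their order. The character $\chi$ takes
the value $(-1)^d$ on it, so the signatures are the sign sequences.

Next let $G=SL_r$ with $r\ge3$, $U=\Sym^2\CC^r$ and $V=\Sym^d\CC^r$. Then
$H=SO_r$, and the constituents are the spaces of harmonic forms of orders
$d,d-2,\dots$. Their dimensions are distinct, so $N$ fixes each of them. Hence
every multiplier is a square in $K$, and belongs to exactly
$2^{\lfloor d/2\rfloor+1}$ involutors.

\subsection{}
The picture changes when the quadratic is replaced by a binary form of higher
order.

\begin{Proposition}\label{higher}
Let $G=SL_2$, $U=S_e$ with $e\ge5$, and $V=S_d$.
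\begin{enumerate}
\item If $f$ is a square, then the number of classes with multiplier $f$ is
$(d+3)/2$ when $e$ is even and $d$ is odd, and $d+2$ otherwise.
\item Let $f$ be a nonsquare. There is no class if $d$ is even. There is one
if $d,e$ are both odd, or if $d\equiv3\bmod4$.
\item Let $f$ be a nonsquare, $e$ even and $d\equiv1\bmod4$. An involutor
exists if and only if $f=\Delta_q$ for some
$q\in K\otimes_R(\CC[U]\otimes S_2)^G$. It is then conjugate to
$f^{-(d-1)/2}\sigma_q$.
\end{enumerate}
\end{Proposition}
The proof is in \S\ref{higher.proof}.

\section{Involutors on a Lie algebra}\label{sec.lie}
\subsection{}
Let $G$ be connected, semisimple and simply connected, and let $U=\fg$. Then
$H$ is a maximal torus $T$, the space $U^H$ is its Lie algebra $\fh$, and $N/H$
is the Weyl group $W$. We identify $R$ with $\CC[\fh]^W$. The constituents are
the weights $\mu$ of $V$. Each of them is an extreme weight of some irreducible
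$G$-module, hence $i_\chi(\mu)=1$.

A $\chi$-signature must vanish at $\mu$ if $\chi$ is nontrivial on the
stabiliser $W_\mu$. Thus $\chi$-signatures exist exactly when $m(\mu)$ is even
for all such $\mu$. Their number is then
\[ \prod_\mu\,(m(\mu)+1), \]
where $\mu$ runs over the dominant weights with $\chi$ trivial on $W_\mu$.

Let $k=(k_\alpha)$ be a $W$-invariant family of nonnegative integers indexed by
the roots, and put
\[ g_k=\prod_{\alpha>0}\alpha^{k_\alpha},\qquad \Delta^k=g_k^2 . \]
For constant $k$, this is a power of the discriminant. The character of $g_k$
takes the value $(-1)^{k_\alpha}$ on the reflection $w_\alpha$, and every
$\chi$ is obtained in this way. Let $\rho$ be half the sum of the positive
roots, and let $\ell_\alpha$ be the largest value of
$\langle\mu,\alpha^\vee\rangle$ on the weights of $V$.

\begin{Theorem}\label{degree}
Let $V$ be irreducible with highest weight $\lambda$.
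\begin{enumerate}
\item Involutors with multiplier $\Delta^k$ exist if and only if
$k_\alpha\langle\lambda+\rho,\alpha^\vee\rangle$ is even for every root
$\alpha$.
\item If $k_\alpha\ge\ell_\alpha-1$ for all $\alpha$, then each of them is
conjugate to a homogeneous polynomial involutor.
\item If all the $k_\alpha$ are even and $k_\alpha<\ell_\alpha-1$ for some
$\alpha$, then at least one of them is not conjugate to any polynomial
involutor.
\end{enumerate}
\end{Theorem}

For instance, if $V=\fg=\mathfrak{sl}_3$, then $\lambda=\rho$ and
$\ell_\alpha=2$. There are two classes with multiplier $\Delta$, represented by
cubic maps, and six with multiplier $\Delta^2$, represented by sextic maps.

\subsection{}
By the \emph{degree} of a function on $\{0,\dots,n\}$ we mean the least degree
of a polynomial which interpolates it. Let $\epsilon$ be a function from the
weights of $V$ to $\{\pm1\}$, such that
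$\epsilon(w\mu)=\chi(w)\,\epsilon(\mu)$. Define $\delta_\alpha(\epsilon)$ to be
the largest degree of its restrictions to the $\alpha$-strings of weights.

\begin{Theorem}\label{exact}
Let $g\ne0$ be a polynomial on $\fh$ with character $\chi$. There is a unique
involutor with multiplier $g^2$ and signature $\epsilon\,m$. It is polynomial
if and only if $\prod_{\alpha>0}\alpha^{\delta_\alpha(\epsilon)}$ divides $g$.
\end{Theorem}

By Corollary~\ref{multfree}, this accounts for all involutors when the weights
have multiplicity one. Theorems \ref{degree} and \ref{exact} are proved in
\S\ref{sec.poles}.

\begin{Corollary}\label{formula}
Let $G=SL_2$, $V=S_d$ and $k\ge0$. The polynomial solutions of
$\psi^2=\Delta^k$ correspond bijectively to the sequences
$s\in\{\pm1\}^{d+1}$ of degree at most $k$ with $s_{d-i}=(-1)^ks_i$. The
solution attached to $s$ is
\[ F\longmapsto\sum_j\zeta_j\,\Delta^{(k-j)/2}\,(Q^j,F)_j, \]
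summed over $0\le j\le\min(k,d)$ with $j\equiv k\bmod2$, where
\[ \zeta_j=\frac{(2j+1)!\,d!}{j!\,(d+j+1)!}\,
\sum_{i=0}^d\sum_{p=0}^j(-1)^p\,s_i\binom jp\binom i{j-p}\binom{d-i}p . \]
\end{Corollary}

The derivation is in \S\ref{formula.proof}. For $k=d$ the condition on the
degree is vacuous, and $z_i=\zeta_{d-2i}$ in \eqref{ACop}. Thus
$s=(+,-,-,-,+)$ gives $z=(4,48/7,-1/5)$, as in \cite[\S3]{AC}.

\subsection{The least multiplier}\label{least}
Now let $G=SL_r$, so that $\Delta$ is the discriminant of the characteristic
polynomial.

\begin{Theorem}\label{threshold}
Let $U=\mathfrak{sl}_r$ and $V=\Sym^d\CC^r$, where $r\ge3$ and $d\ge2$. A
nonzero invariant $f$ is the multiplier of a proper polynomial involutor if
and only if
\[ f=c^2\,\Delta^{2\lceil(d-1)/r\rceil}\qquad\text{for some }c\in R . \]
\end{Theorem}

This is proved in \S\ref{sec.triangle}. The hypothesis $r\ge3$ is needed even
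for the lower bound on the exponent. If $r=2$ and $d=15$, then the sequence
with minus signs at $5,6,9,10$ has degree $12$, because
$5\binom{15}5=3\binom{15}6$. By Corollary~\ref{formula}, the least exponent for
binary $d$-ics is the least degree of a nonconstant symmetric or antisymmetric
sequence of $d+1$ signs. The conjecture of \cite{GR} predicts that it is
$d-O(1)$. Sun and Wang \cite{SW} have recently obtained the lower bound
$d-d^{1/3}(\log d)^{O(1)}$.

\section{Proof of the main theorem}\label{sec.main}
\subsection{}
Let $\Gamma$ be $N$ or $N_\chi$. Suppose that $\Gamma/H$ acts rationally on a
domain $B$, that $B^\Gamma$ is a field, and that $\Spec B$ is a
$\Gamma/H$-torsor over this field. Let $\cC(B,\Gamma)$ be the category of
finitely generated $B$-modules with a compatible rational action of $\Gamma$.
The \emph{type} of an object $E$ is the function which sends an irreducible
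$H$-module $\tau$ to the rank of $\Hom_H(\tau,E)$ over $B$. It is
$\Gamma$-invariant.

\begin{Lemma}\label{category}
Every object of $\cC(B,\Gamma)$ is a finite direct sum of simple objects. The
type of a simple object is supported on one $\Gamma$-orbit, and this orbit
determines the object up to isomorphism. In particular, objects of the same
type are isomorphic.
\end{Lemma}
\demo
By descent along the torsor, an object $M$ on which $H$ acts trivially is
$B\otimes_{B^\Gamma}M^\Gamma$. Hence the only $\Gamma$-stable ideals are $0$
and $B$. The Fitting ideals of any object are $\Gamma$-stable, so all objects
are projective over $B$. A surjection between objects therefore has a
$B$-linear section, and the Reynolds operator makes it equivariant. Induction
on the rank gives the first assertion.

The sum of the $H$-isotypic components belonging to one $\Gamma$-orbit is a
subobject, so a simple object involves a single orbit. If simple objects $E,E'$
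involve the same orbit, then $M=\Hom_B(E,E')^H$ is nonzero. By descent
$M^\Gamma\ne0$, and hence $E\simeq E'$. \qed

\subsection{}
From now on let $S=\CC[U^H]$ and $B=K\otimes_RS$. By \S\ref{luna}, the lemma
applies to $(B,N)$. It also applies to $(B,N_\chi)$, since $B^{N_\chi}$ is a
domain of dimension at most two over $K$, and thus a field.

\begin{Lemma}\label{gcd}
Each constituent $\tau$ occurs in a simple object of $\cC(B,N_\chi)$, and the
type of this object takes the value $i_\chi(\tau)$ at $\tau$.
\end{Lemma}
\demo
Such an object $E$ occurs in $B\otimes V$. Let $a$ be its type at $\tau$. For
any $N_\chi$-module $M$, Lemma~\ref{category} applied to $B\otimes M$ shows
that $a$ divides the multiplicity of $\tau$ in $M$. Hence $a$ divides
$i_\chi(\tau)$.

Choose a finite-dimensional $N_\chi$-stable subspace $E_0$ which generates $E$,
and filter $SE_0$ by the subspaces $S_{\le j}E_0$. The associated graded
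$S$-module is finitely generated and equivariant. Its $H$-isotypic components
have the same ranks as those of $E$, since these ranks can be read from the
Hilbert functions. By the syzygy theorem and reductivity, it has a finite
equivariant resolution with terms $S\otimes M_j$, for finite-dimensional
$N_\chi$-modules $M_j$. Thus
\[ a=\sum_j(-1)^j\dim\Hom_H(\tau,M_j), \]
which is divisible by $i_\chi(\tau)$. \qed

\smallskip

Let $E_\tau$ be the simple object of $\cC(B,N)$ containing $\tau$, and define
$D_\tau$ to be its algebra of endomorphisms. Then $B\otimes V$ contains
$m(\tau)/i(\tau)$ copies of $E_\tau$. Its endomorphism algebra
$\cA=(B\otimes\End V)^N$ is therefore given by \eqref{wedd}.

\begin{Lemma}\label{restrict}
The restriction map $\cM_K\to\cA$ is surjective with nilpotent kernel, and is
injective if the general orbit in $U$ is closed. It induces a bijection on
conjugacy classes of solutions of $\psi^2=f$.
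\end{Lemma}
\demo
After multiplication by a nonzero invariant, an element of $\cA$ is a regular
$N$-equivariant map $X\to\End V$. It extends to a $G$-equivariant map on
$G\times^NX$. This is a closed subvariety of $U_c$, so by reductivity the map
extends equivariantly to $U_c$. This proves surjectivity. If the general orbit
is closed, then the subvariety is all of $U_c$, which gives injectivity.

If $\phi$ is in the kernel, then the traces of its powers are invariants
vanishing on $U^H$. They are zero, so $\phi$ is nilpotent. A nil ideal in a
finite-dimensional algebra is nilpotent.

If $a\in\cM_K$ maps to a solution, then $a^2=f(1+\nu)$, where $\nu$ lies in the
kernel and commutes with $a$. The finite binomial series gives a solution
$a(1+\nu)^{-1/2}$ with the same image. If solutions $\psi,\psi'$ have the same
image, then $\phi=f+\psi'\psi$ maps to $2f$. It is therefore a unit, and
$\phi\,\psi=\psi'\phi$. Since units of $\cA$ lift to units, the last assertion
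follows. \qed

\subsection{}
We now prove part (1) of Theorem~\ref{main}, working in $\cA$. An involutor
$\psi$ gives a decomposition
\[ B\otimes V=E^+\oplus E^-,\qquad E^\pm=\ker(\psi\mp g), \]
in $\cC(B,N_\chi)$. The summands have types $(m\pm s_\psi)/2$, and are
interchanged by the elements of $N\setminus N_\chi$. Together with
Lemma~\ref{gcd}, this shows that $s_\psi$ is a $\chi$-signature. It clearly
depends only on the conjugacy class.

Conversely, let $s$ be a $\chi$-signature. By Lemmas \ref{category} and
\ref{gcd}, there are objects $E^\pm$ of $\cC(B,N_\chi)$ with types
$(m\pm s)/2$, unique up to isomorphism. If $\chi$ is trivial, then
$E^+\oplus E^-\simeq B\otimes V$, and the operator $g\oplus(-g)$ represents the
only class with signature $s$.

If $\chi(n)=-1$ for some $n$, consider the induced object
\[ \mathrm{Ind}_{N_\chi}^NE^+=E^+\oplus nE^+ \]
of $\cC(B,N)$. Its type is $(m+s)/2+(m-s)/2=m$, so it is isomorphic to
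$B\otimes V$. The operator $g\oplus(-g)$ commutes with $n$, because $n$ changes
the sign of $g$. It is an involutor with signature $s$. By the first paragraph
every such involutor is induced from its own $E^+$ in this way, so the class is
again unique.

Finally, descent applied to $B\otimes\chi$ shows that the elements of $B$ with
character $\chi$ form a line over $K$. After clearing denominators, this gives
the last sentence of (1).

\subsection{}
Suppose that $f$ is not a square in $S$. Then $B'=B[y]/(y^2-f)$ is a domain,
since $S$ is factorial. Let $N$ fix $y$. Lemma~\ref{category} applies to
$(B',N)$, by base change from $K$ to $K(\sqrt f)$.

To give an involutor is to make $B\otimes V$ an object of $\cC(B',N)$, and
conjugacy means isomorphism of these objects. The type of such an object is
$m/2$. Hence there is at most one class, and there is none unless all
$m(\tau)$ are even.

The simple object of $\cC(B',N)$ containing $\tau$ is a summand of
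$B'\otimes_BE_\tau$. As an object of $\cC(B,N)$ it is therefore $E_\tau$ or
$E_\tau\oplus E_\tau$. The first case occurs exactly when $E_\tau$ has an
endomorphism with square $f$. So a sum of $j$ copies of $E_\tau$ can be made
into an object of $\cC(B',N)$ if and only if $j$ is even or $f$ is a square in
$D_\tau$. This proves Theorem~\ref{main}.

Under the hypotheses of Corollary~\ref{multfree}, the algebra $\cM_K=\cA$ is
contained in $B\otimes\End_HV$, which is commutative. Conjugate involutors are
then equal, and the corollary follows. \qed

\section{Poles along the discriminant}\label{sec.poles}
We use the notation of \S\ref{sec.lie}. By Lemma~\ref{restrict}, $\cM_K$ is the
algebra of $N$-equivariant rational maps from $\fh$ to $\End_TV$. We must
decide which of these extend to polynomial maps on $\fg$.

\subsection{}
Let $\fh^\circ$ be the complement of the root hyperplanes, and $\pi_\mu$ the
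projection of $V$ onto the weight space $V_\mu$. Choose root vectors
$e_\alpha$, and put $x_\alpha=\exp(e_\alpha/\alpha(h))$ for $h\in\fh^\circ$.
Then $\mathrm{Ad}(x_\alpha)\,h=h-e_\alpha$. For a nonzero rational map $A$ from
$\fh$ to $\End_TV$, let $\pol_\alpha A$ be the order of the pole of
\begin{equation}\label{series}
x_\alpha\,A(h)\,x_\alpha^{-1}
=\sum_{j\ge0}\frac{(\ad e_\alpha)^jA(h)}{j!\,\alpha(h)^j}
\end{equation}
along $\ker\alpha$, a zero being counted negatively. Rescaling $e_\alpha$
amounts to conjugating by an element of $T$, so it does not affect this number.

\begin{Lemma}\label{poles}
Let $\psi\in\cM_K$ be nonzero and regular on $\fh^\circ$. Then each
$\pol_\alpha\psi$ is even, and $\psi\in\cM$ if and only if none of them is
positive.
\end{Lemma}
\demo
Let $\Delta_\alpha\in R$ be the product of the $\beta^2$ over the positive
roots $\beta\in W\alpha$. It is irreducible in $\CC[\fg]$, because its factors
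are invariant, and an invariant vanishing on $\ker\alpha$ is divisible by
$\Delta_\alpha$. For general $h\in\ker\alpha$, the element $h-e_\alpha$ is
regular with semisimple part $h$. By a dimension count, the union of the orbits
of these elements is dense in $\{\Delta_\alpha=0\}$.

The complement of these hypersurfaces is $G\times^N\fh^\circ$, and $\psi$ is
regular there. Write $\psi=\Delta_\alpha^{-j}\phi$, where $\phi$ is regular and
nonzero at a general point of $\{\Delta_\alpha=0\}$. By equivariance, it is so
at $h-e_\alpha$ for general $h\in\ker\alpha$. Since
\[ x_\alpha\,\psi(h)\,x_\alpha^{-1}=\psi(h-e_\alpha)
=\Delta_\alpha(h)^{-j}\,\phi(h-e_\alpha), \]
we have $\pol_\alpha\psi=2j$. \qed

\begin{Lemma}\label{strings}
If $A$ is regular at a general point of $\ker\alpha$, then
$\pol_\alpha A\le\ell_\alpha$. If $A=\sum\epsilon(\mu)\,\pi_\mu$, then
$\pol_\alpha A=\delta_\alpha(\epsilon)$.
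\end{Lemma}
\demo
The operator $(\ad e_\alpha)^jA$ sends $V_\mu$ to $V_{\mu+j\alpha}$, so it
vanishes for $j>\ell_\alpha$. In the second case, if $\mu$ and $\mu+j\alpha$
are weights, then its restriction to $V_\mu$ is
\[ \Bigl(\sum_{p=0}^j(-1)^p\binom jp\,\epsilon(\mu+p\alpha)\Bigr)\,e_\alpha^j . \]
By $\mathfrak{sl}_2$-theory, $e_\alpha^j$ is nonzero on $V_\mu$. Hence the last
nonzero term of \eqref{series} has index $\delta_\alpha(\epsilon)$. \qed

\subsection{}
An involutor with multiplier $g^2$ and signature $\epsilon\,m$ can only be
$g\sum\epsilon(\mu)\,\pi_\mu$. Theorem~\ref{exact} thus follows from the two
lemmas.

To prove Theorem~\ref{degree}(3), choose a weight $\mu$ with
$\langle\mu,\alpha^\vee\rangle=\ell_\alpha$. Let $\epsilon$ be $-1$ on $W\mu$
and $1$ elsewhere. The $\ell_\alpha-1$ inner points of the string from $\mu$ to
$w_\alpha\mu$ are shorter than $\mu$. So $\epsilon-1$ vanishes at these points
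and not at the ends, whence
$\delta_\alpha(\epsilon)\ge\ell_\alpha-1>k_\alpha$. The only involutor with
multiplier $\Delta^k$ and signature $\epsilon\,m$ is therefore not polynomial.
\qed

\subsection{The parity condition}
The equivalence of (a) and (b) below is Theorem~\ref{degree}(1).

\begin{Lemma}\label{parity}
Let $V$ be irreducible with highest weight $\lambda$. The following are
equivalent.
\begin{enumerate}
\item[(a)] $m(\mu)$ is even whenever $\chi$ is nontrivial on $W_\mu$.
\item[(b)] $\langle\lambda+\rho,\beta^\vee\rangle$ is even whenever
$\chi(w_\beta)=-1$.
\item[(c)] There is $J\in\End V$ with $J^2=1$ and $nJn^{-1}=\chi(n)J$ for all
$n\in N$.
\end{enumerate}
\end{Lemma}
\demo
If (c) holds, then $J$ commutes with $T$, and has trace zero on $V_\mu$ when
$\chi$ is nontrivial on $W_\mu$. This gives (a).

Assume (a), and let $\beta>0$ with $\chi(w_\beta)=-1$. Let $\Lambda$ be the
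weight lattice. The character $\ch V$ has image zero in
$\mathbb F_2[\Lambda/\ZZ\beta]$, since the weights moved by $w_\beta$ cancel in
pairs and the others have even multiplicity. Dividing Weyl's formula by
$1-e^{-\beta}$ gives
\[ \ch V\cdot e^\rho\prod_{\alpha>0,\ \alpha\ne\beta}(1-e^{-\alpha})
=\sum_\nu\pm\,e^\nu\sum_{p=0}^{\langle\nu,\beta^\vee\rangle-1}e^{-p\beta}, \]
where $\nu$ runs over the elements of $W(\lambda+\rho)$ with
$\langle\nu,\beta^\vee\rangle>0$. These are distinct modulo $\beta$, since a
line meets a sphere at most twice. Passing to
$\mathbb F_2[\Lambda/\ZZ\beta]$, we see that each
$\langle\nu,\beta^\vee\rangle$ is even. This gives (b).

Assume (b). It is enough to show that $V\otimes\chi\simeq V$ as $N$-modules.
Indeed, $V$ is then a sum of modules $M\oplus(M\otimes\chi)$ and of irreducible
modules $M\simeq M\otimes\chi$. We let $J$ exchange the summands in the former,
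and be a suitably scaled isomorphism on the latter.

By taking tensor products we may assume that $\fg$ is simple. A nontrivial
$\chi$ is either $\det$ or, if there are two root lengths, one of $\chi_0$ and
$\chi_0\det$. Here $\chi_0(w_\beta)=-1$ exactly for the short roots. The
coroots of the long roots generate the coroot lattice, so (b) for $\chi_0\det$
implies (b) for both $\det$ and $\chi_0$. It thus suffices to treat these two
characters.

Let $M$ be the irreducible $G$-module whose highest weight is, respectively,
the highest root or the highest short root. Its nonzero weights are the roots
$\beta$ with $\chi(w_\beta)=-1$, each with multiplicity one. By
$\mathfrak{sl}_2$-theory, each $w_\alpha$ acts on the zero weight space $M_0$
with determinant $\chi(w_\alpha)$. Now let $n\in N$ with $\chi(n)=-1$. As
representations of $W$ are real, $n$ has the eigenvalue $-1$ on $M_0$. It is
semisimple, since a power of it lies in $T$. So it is conjugate in $G$ to a
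point of one of the hypersurfaces $\{e^\beta=-1\}\subseteq T$, with
$\chi(w_\beta)=-1$.

On this hypersurface the terms $e^\nu$ and $e^{w_\beta\nu}$ of the Weyl
numerator cancel, by (b). The Weyl denominator vanishes identically on none of
its components. Hence $n$ has trace zero on $V$. Thus $V$ and $V\otimes\chi$
have the same character on $N$, and are isomorphic. \qed

\subsection{}
It remains to prove Theorem~\ref{degree}(2). We need the following theorem of
Kostant \cite{Ko}. If $M$ is a module for a semisimple group of adjoint type,
then there are $\dim M_0$ homogeneous equivariant polynomial maps from the Lie
algebra to $M$, whose values at every regular element are linearly independent.

Let $s$ be a $\chi$-signature, where $\chi$ is the character of $g_k$. For each
dominant weight $\mu$ we will construct a map
$A_\mu:\fh^\circ\to\End V_\mu\subseteq\End_TV$, regular and homogeneous of
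degree zero, such that
\begin{enumerate}
\item[(i)] $A_\mu(h)$ is an involution of $V_\mu$ with trace $s(\mu)$;
\item[(ii)] $A_\mu(nh)=\chi(n)\,nA_\mu(h)\,n^{-1}$ if $n\in N$ fixes $\mu$;
\item[(iii)] $\pol_\alpha A_\mu\le\ell_\alpha$ for every root $\alpha$.
\end{enumerate}
If $\chi$ is nontrivial on $W_\mu$, take $A_\mu=J\pi_\mu$ with $J$ as in
Lemma~\ref{parity}. Then (iii) holds by Lemma~\ref{strings}.

Otherwise, let $L\supseteq T$ be the Levi subgroup whose roots are those
orthogonal to $\mu$, and let $\fl$ be its Lie algebra. Its Weyl group is
$W_\mu$, and $\mu$ extends to a character of $L$. Take the sum of the $V_\nu$
for which $\nu-\mu$ is in the root lattice of $L$, and twist it by $-\mu$. The
result is a module for the adjoint group of $L$, with zero weight space
$V_\mu$. Let $v_1,\dots,v_{m(\mu)}$ be the maps given by Kostant's theorem,
pulled back to $\fl$. If $h\in\fh$ lies on no root hyperplane of $L$, then the
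$v_j(h)$ form a basis of $V_\mu$. Choose signs $\epsilon_j$ with sum $s(\mu)$,
and define
\[ A_\mu(h)\,v_j(h)=\epsilon_j\,v_j(h). \]
This has degree zero and satisfies (i) and (ii). Lemma~\ref{strings} gives
(iii) unless $\alpha$ is a root of $L$.

Let $\alpha$ be a root of $L$, so that $x_\alpha v_j(h)=v_j(h-e_\alpha)$. There
are rational maps $\xi_j$ from $\fh$ to $V^*$ such that
\[ x_\alpha\,\pi_\mu\,x_\alpha^{-1}=\sum_jv_j(h-e_\alpha)\otimes\xi_j(h). \]
By Lemma~\ref{strings}, the left-hand side has a pole of order at most
$\ell_\alpha$ along $\ker\alpha$. For general $h\in\ker\alpha$, the element
$h-e_\alpha$ is regular in $\fl$, so the $v_j(h-e_\alpha)$ remain independent.
Hence each $\xi_j$ separately has a pole of order at most $\ell_\alpha$. Now
(iii) follows from
\[ x_\alpha\,A_\mu(h)\,x_\alpha^{-1}
=\sum_j\epsilon_j\,v_j(h-e_\alpha)\otimes\xi_j(h). \]

Put $A_{n\mu}(h)=\chi(n)\,nA_\mu(n^{-1}h)\,n^{-1}$ for $n\in N$. This is well
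defined by (ii), and again satisfies (iii). Then $\psi=g_k\sum A_\mu$, summed
over all weights, is a homogeneous involutor with multiplier $\Delta^k$ and
signature $s$. Moreover,
\[ \pol_\alpha\psi\le\ell_\alpha-k_\alpha\le1 . \]
By Lemma~\ref{poles} this number is even, so $\psi$ is polynomial. Every class
is obtained in this way, by Theorem~\ref{main}. This finishes the proof of
Theorem~\ref{degree}. \qed

\section{Two-valued functions on a triangle}\label{sec.triangle}
\subsection{}
We will deduce Theorem~\ref{threshold} from the following statement.

\begin{Proposition}\label{triangle}
Let $u\ge0$ and $d\ge3u+2$. Let $\eta$ be a symmetric function with values in
$\{0,1\}$ on the triples of nonnegative integers with sum $d$. If each row
$\eta_c:i\mapsto\eta(i,d-c-i,c)$ has degree at most $2u$, then $\eta$ is
constant.
\end{Proposition}

The weights of $\Sym^d\CC^r$ are the $r$-tuples $a$ of nonnegative integers
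with sum $d$, each with multiplicity one. The highest weight is fixed by a
transposition, so only the trivial $\chi$ admits a signature. By
Corollary~\ref{multfree} and Theorem~\ref{exact}, a proper polynomial involutor
is given by a nonconstant symmetric function $\epsilon(a)=\pm1$ and an
invariant $g$ divisible by $\Delta^{\delta/2}$. Here
$\delta=\delta_\alpha(\epsilon)$ is independent of $\alpha$, and it is even
because $\epsilon$ is symmetric on each string. We must show that its least
value is $2\lceil(d-1)/r\rceil$.

Let $u=\lceil(d-1)/r\rceil$, and let $\epsilon=-1$ exactly on the tuples whose
entries differ by at most one. This function is nonconstant since $d\ge2$. Any
two entries of such a tuple have sum at most $2u+1$, so a string through it has
at most $2u+2$ points. Since $\delta$ is even, $\delta\le2u$.

Conversely, suppose that $\delta=2u$ with $u<\lceil(d-1)/r\rceil$, i.e.,
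$d\ge ru+2$. Let $a_1\ge\dots\ge a_r$ be a weight. Either $a_3>u$, or
$a_4,\dots,a_r\le u$; in both cases $a_1+a_2+a_3\ge3u+2$. By the proposition,
\[ \epsilon(a)=\epsilon(a_1+a_2+a_3,0,0,a_4,\dots,a_r). \]
Reordering and repeating, we get $\epsilon(a)=\epsilon(d,0,\dots,0)$. Thus
$\epsilon$ is constant, and the theorem follows.

\subsection{}
The proof of Proposition~\ref{triangle} uses three known facts. In the first
two, $F:\{0,\dots,n\}\to\{0,1\}$ is nonconstant.
\begin{enumerate}
\item[(A)] If $p\le n+1$ is prime, then $\deg F\ge p-1$; see \cite{GR}.
(Otherwise the $(p-1)$-th difference vanishes, so $p$ divides
$F(0)+\dots+F(p-1)$, and these values are all equal.)
\item[(B)] If $n\le128$, then $\deg F\ge n-3$. This is the result of a
computation in \cite{GR}.
\item[(C)] For each integer $x\ge118$, there is a prime in $(x,14x/13]$; see
\cite{RW}.
\end{enumerate}

There is a prime in $(2u+1,3u+3]$, by (C) for $u\ge59$ and by inspection for
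smaller $u$. Hence $\eta_0$ is constant by (A), and we may assume that it is
zero. Suppose that $\eta\ne0$. Let $c\ge1$ be least such that $F=\eta_c$ is
nonzero, and let $t$ be least such that $F(t)=1$. Put
\[ n=d-c,\qquad w=n-2t,\qquad e=n-2u-1 . \]
By symmetry, $t\ge c$ and $F(n-i)=F(i)$. Thus $F$ is nonconstant and has at
least $2t$ zeros, whence $t\le u$. Since $n\ge3u+2-t$, we have
\begin{equation}\label{width}
e\ge u-t+1,\qquad w=e+1+2(u-t)\le3e-1 .
\end{equation}
If $P$ is a polynomial of degree at most $e$, then $F(i)\,P(i-t)$ has degree
less than $n$. Its $n$-th difference vanishes, which gives
\begin{equation}\label{relation}
\sum_{j=0}^w(-1)^j\,b_j\,F(t+j)\,P(j)=0,\qquad
b_j=\binom n{t+j}\Big/\binom nt .
\end{equation}

\subsection{}
If $t=u$, then $F(i)$ is a multiple of $\binom it\binom{n-i}t$, and $w\ge2$.
Hence $F(t+1)=(t+1)w/(t+w)>1$, which is absurd. So $t<u$ and $e\ge2$.

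Suppose that $e=2$. Then $t=u-1$, $w=5$ and $c=d-n\ge t$, so $c=t$ and
$d=3t+5$. Taking $P(j)=5-2j$ in \eqref{relation}, we get
\[ 5-3\,b_1F(t+1)+b_2F(t+2)=0,\qquad
b_1=\frac{t+5}{t+1},\quad b_2=b_1\,\frac{t+4}{t+2}. \]
This forces $F(t+1)=1$. Since $5-3b_1+b_2=3t/(t+2)\ne0$, it also forces
$F(t+2)=0$, and then $t=5$. Thus $d=20$, $u=6$ and $\eta(6,9,5)=1$. Now the row
$\eta_6$ vanishes for $i<5$, and $\eta_6(5)=1$. Its $14$-th difference is
\[ -4004+6006\,\eta_6(6)-3432\,\eta_6(7), \]
which is not divisible by $3$. This contradicts $\deg\eta_6\le12$.

\subsection{}
Finally, suppose that $e\ge3$. Then $\deg F\le n-4$, so $n\ge129$ by (B). By
(A) there is no prime in $(n-e,n+1]$. As $127$ is prime, $n-e\ge127$, and (C)
gives $n>14e$. Take
\[ P(j)=\prod_{l=1}^e\Bigl(1-\frac j{3l}\Bigr). \]
The term $j=0$ of \eqref{relation} equals $1$. For $0<j<3e$, the number
$(-1)^jP(j)$ is negative only if $j\equiv1\bmod3$. We will show that these
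terms are too small to cancel the first one.

Let $t_0=(n-3e+1)/2$. Then $t_0>11e/2$, and $t\ge t_0$ by \eqref{width}. Hence,
for $j\le w$,
\[ b_j=\prod_{l=1}^j\frac{n-t+1-l}{t+l}\ \le\
\bar b_j=\prod_{l=1}^j\frac{t_0+3e-l}{t_0+l}. \]
Writing $y_i=\bar b_{3i+1}\,|P(3i+1)|$, we deduce that
$y_0+\dots+y_{e-1}\ge1$. For $j=3i+1\le3e-5$ we have
\[ \frac{y_{i+1}}{y_i}=\frac j{3e-j}\,
\prod_{l=1}^3\frac{t_0+3e-j-l}{t_0+j+l}. \]
The logarithmic derivative of the right-hand side in $j$ is at least
$4/(3e)-6/t_0>0$. So the sequence $y_i$ is logarithmically convex, hence
convex, and
\[ y_1+\dots+y_{e-1}\le\tfrac12\,(e-1)\,(y_1+y_{e-1}). \]
Put $\beta=\bar b_1=(n+3e-1)/(n-3e+3)$. Then $\bar b_4\le\beta^4$ and
$\bar b_{3e-2}=\beta$, while a comparison of factors gives
$|P(3e-2)|\le|P(4)|=P(1)/(3e-1)$. Altogether,
\begin{equation}\label{last}
1\le P(1)\,\frac{7\beta+\beta^4}6 .
\end{equation}
The number $P(1)$ decreases with $e$. Using $n\ge129$ in the first two rows and
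$n>14e$ in the last, we have the following upper bounds.
\[ \begin{array}{c|c|c|c}
 & P(1) & \beta & (7\beta+\beta^4)/6\\ \hline
3\le e\le4 & 0.5 & 7/6 & 1.68\\
5\le e\le8 & 0.423 & 38/27 & 2.30\\
e\ge9 & 0.351 & 17/11 & 2.76
\end{array} \]
Each row contradicts \eqref{last}. This proves Proposition~\ref{triangle}, and
with it Theorem~\ref{threshold}. \qed

\section{Remaining computations}
\subsection{Forms of higher order}\label{higher.proof}
We prove Proposition~\ref{higher}. A general binary form of order $e\ge5$ has a
closed orbit, and no nontrivial projectivity permutes its roots. Hence $H$ is
trivial for odd $e$, and is $\{\pm1\}$ for even $e$. In both cases $U^H=U$ and
$N=SL_2$, so $\chi$ is trivial. There is one constituent $\tau$, with
$m(\tau)=d+1$. If $e$ is even and $d$ is odd, then $i(\tau)=2$, since the
irreducible $SL_2$-modules containing $\tau$ are those of even dimension.
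Otherwise $i(\tau)=1$. Parts (1) and (2) now follow from Theorem~\ref{main}.

In part (3), the number $m(\tau)/i(\tau)$ is odd. So the criterion for
existence is the same as for $d=1$. A nonscalar $2\times2$ matrix with scalar
square has trace zero. Thus, for $d=1$, an involutor is $\sigma_q$ for some
$q$, and its multiplier is $\Delta_q$. For general $d$, the operator
$f^{-(d-1)/2}\sigma_q$ then has square $f$, and Theorem~\ref{main}(2) applies.
\qed

\subsection{The coefficients $\zeta_j$}\label{formula.proof}
We prove Corollary~\ref{formula}. Identify $Q\in S_2$ with the traceless
operator $l\mapsto(Q,l)_1$ on $S_1$. Take $\fh=\CC\,x_1x_2$, with positive root
given by $\alpha(x_1x_2)=1$, so that $\alpha^2=\Delta$. Corollary~\ref{multfree}
and Theorem~\ref{exact}, with $g=\alpha^k$, give the stated bijection. The
solution attached to $s$ is homogeneous of degree $k$. It is determined by its
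value at $Q=x_1x_2$, where it multiplies $x_1^{d-i}x_2^i$ by $s_i$.

By \eqref{transv}, for this $Q$ the operator $F\mapsto(Q^j,F)_j$ multiplies the
same monomial by $\kappa_j\,C_j(i)$, where
\[ \kappa_j=\frac{j!^3\,(d-j)!}{(2j)!\,d!},\qquad
C_j(i)=\sum_{p=0}^j(-1)^p\binom jp\binom i{j-p}\binom{d-i}p . \]
By the Leibniz rule, $C_j(x)$ is the $j$-th forward difference of
$\binom xj\binom{x-d-1}j$. It is thus a discrete Chebyshev polynomial of degree
$j$. (This is an instance of the known relation between Clebsch--Gordan
coefficients and Hahn polynomials \cite{Koo}.) By \cite[\S2.8]{Sz}, these
polynomials are orthogonal on $\{0,\dots,d\}$, and
\[ \sum_{i=0}^dC_j(i)^2=\frac{(d+j+1)!}{(2j+1)\,j!^2\,(d-j)!}. \]
Since $C_j(d-i)=(-1)^jC_j(i)$, the expansion $s=\sum\zeta_j\kappa_jC_j$
involves only those $j\le\min(k,d)$ with $j\equiv k\bmod2$. Taking the inner
product with $C_j$ gives the stated value of $\zeta_j$. \qed

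\begin{thebibliography}{KNV}
\bibitem[AC]{AC} A.~Abdesselam and J.~Chipalkatti, \emph{Quadratic involutions
on binary forms}, arXiv:1008.3117.
\bibitem[GR]{GR} J.~von zur Gathen and J.~R.~Roche, \emph{Polynomials with two
values}, Combinatorica 17 (1997), 345--362.
\bibitem[KNV]{KNV} S.~Khoroshkin, M.~Nazarov and E.~Vinberg, \emph{A
generalized Harish-Chandra isomorphism}, Adv. Math. 226 (2011), 1168--1180.
\bibitem[Ki]{Ki} A.~A.~Kirillov, \emph{Family algebras}, Electron. Res.
Announc. Amer. Math. Soc. 6 (2000), 7--20.
\bibitem[Koo]{Koo} T.~H.~Koornwinder, \emph{Clebsch--Gordan coefficients for
$SU(2)$ and Hahn polynomials}, Nieuw Arch. Wisk. (3) 29 (1981), 140--155.
\bibitem[Ko]{Ko} B.~Kostant, \emph{Lie group representations on polynomial
rings}, Amer. J. Math. 85 (1963), 327--404.
\bibitem[Lu]{Lu} D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France,
M\'emoire 33 (1973), 81--105.
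\bibitem[LR]{LR} D.~Luna and R.~W.~Richardson, \emph{A generalization of the
Chevalley restriction theorem}, Duke Math. J. 46 (1979), 487--496.
\bibitem[Me]{Me} A.~S.~Merkurjev, \emph{Maximal indexes of Tits algebras},
Doc. Math. 1 (1996), 229--243.
\bibitem[Pa]{Pa} D.~I.~Panyushev, \emph{Weight multiplicity free
representations, $\fg$-endomorphism algebras, and Dynkin polynomials},
arXiv:math/0112314.
\bibitem[RW]{RW} H.~Rohrbach and J.~Weis, \emph{Zum finiten Fall des
Bertrandschen Postulats}, J. Reine Angew. Math. 214/215 (1964), 432--440.
\bibitem[SW]{SW} X.~Sun and C.~Wang, \emph{Degree lower bounds for symmetric
Boolean functions: breaking the prime-gap barrier}, arXiv:2611.26446.
\bibitem[Sz]{Sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th edition,
American Mathematical Society, 1975.
\end{thebibliography}

\end{document}
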